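\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lmm}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{df}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\calA{{\cal A}}
\newcommand\calB{{\cal B}}
\newcommand\calF{{\cal F}}
\newcommand\calM{{\cal M}}
\newcommand\calV{{\cal V}}
\newcommand\calX{{\cal X}}
\newcommand\bfZ{{\bf Z}}
\newcommand\bfT{{\bf T}}
\newcommand\bt{{\bf t}}
\newcommand\bs{{\bf s}}
\newcommand\vp{\varphi}
\newcommand\fl{_{\langle N\rangle}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\tri}[1]{\vert\!\vert\!\vert#1\vert\!\vert\!\vert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1}\par\nopagebreak\noindent}
\newcommand\pf{\noindent{\it Proof:} }
\newcommand\epf{{\it End of Proof}\par\medskip}

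\begin{document}
\thispagestyle{empty}
\begin{center}
{\LARGE\bf On the Algebra of Fluctuation\\[1mm]
in Arbitrary Pure Phases\\[2mm] of Quantum Spin Systems}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip\bigskip
\noindent
We prove that every translationally invariant factor state of a quantum spin system, in any dimension, satisfies the non-commutative central limit theorem at almost every wave vector. No rate of decay of correlation is assumed, so critical states and gapless ground states are included. For a $\beta$-KMS state of a summable interaction we construct the time evolution of the resulting algebra of fluctuation, and we show that the limit state is $\beta$-KMS.
\par
At wave vector zero we prove a central limit theorem for finite volume ground states. It holds in probability after an arbitrarily small random change of the coupling constants, whether or not there is a spectral gap.
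\bigskip
\hrule
\newpage

\section{Summary of Results}

In \cite{GVV1}, \cite{GV} and \cite{GVV2}, Goderis, Verbeure and Vets showed that the fluctuations of extensive observables in a sufficiently mixing quantum spin system converge to a Bose field in a quasifree state. We write CLT for a central limit theorem of this kind. In their picture the microscopic dynamics induces a dynamics of the Bose field, and equilibrium states induce equilibrium states. Matsui \cite{M1}, \cite{M2} justified this picture for Gibbs states of finite range interactions in one dimension. He left open the cases of long range interactions and of higher dimension, where the necessary mixing estimate was missing.

That estimate has the form
\begin{equation}
\abs{\vp(AB)-\vp(A)\vp(B)}\le c_A(r)\norm{B},
\label{mix}
\end{equation}
where $A$ is local and $B$ is localized outside the cube of radius $r$. Apart from solvable models, the results known to us require a sufficiently fast decay of correlation. This includes the CLT at non-zero wave vectors of \cite{MMV}. It also includes the recent Berry--Esseen bounds of \cite{CBGAS}, which in dimension $\nu$ need a power of decay larger than $2\nu$. Rates are now available for more states, such as gapped ground states \cite{HK}, \cite{NS} and long range chains \cite{KK}, \cite{SA}. However, correlations are typically not summable at a critical point or in the presence of Goldstone modes, and for a general phase no rate is known.

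In this article we remove the rate. A state is a factor state, that is, a pure phase, exactly when (\ref{mix}) holds with some $c_A(r)\to0$ (\cite{BR}, Theorem 2.6.10). Our results are the following.
\newline
(i) Every translationally invariant factor state satisfies the CLT at almost every wave vector. No Hamiltonian is involved in this statement.
\newline
(ii) On these wave vectors the time evolution and the KMS property pass to the algebra of fluctuation. This holds in every dimension and at every temperature, for all absolutely summable two-body interactions and more.
\newline
(iii) For ground states in finite volume, the CLT also holds at wave vector zero for typical values of the coupling constants.
\newline
Exceptional wave vectors and exceptional couplings do occur, as we explain in Section 4.

For classical stationary sequences with trivial tail, the CLT at almost every frequency is a theorem of Peligrad and Wu \cite{PW}. Cohen and Conze \cite{CC} proved it with Fej\'er means, as we do, and extended it to $\bfZ^\nu$-actions. These proofs use martingales. A quantum state has in general no state-preserving conditional expectation onto the algebra of a region, so martingales are not available. Our substitute is Sakai's linear Radon--Nikodym theorem \cite{Sakai}. It gives a bounded operator which acts as a conditional expectation inside anticommutators. This suffices for the differential equation method of Bolthausen \cite{Bo} and Matsui, in the conditionally centered form of \cite{GK} and \cite{CJ}. For (iii) we use instead an approximate annihilation operator, obtained by filtering in time as in \cite{HK}, together with the concavity of the ground state energy.

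\bigskip
We now fix the notation; \cite{BR} is our reference for operator algebras. Let
$$\calA=\overline{\bigotimes_{\bfZ^\nu}M_d({\bf C})}^{\,C^*}.$$
We write $\calA_\Lambda$ for the subalgebra of a set $\Lambda\subset\bfZ^\nu$, $\calA_{loc}$ for the local observables, and $\tau_x$ for the translations. The norm $\abs{x}$ is the maximum norm, and $\Lambda_N=\{x:\abs{x}\le N\}$. Wave vectors belong to the torus $\bfT^\nu$, with normalized Lebesgue measure $dk$. For a state $\vp$ we put
$$\ip{A}{B}_\vp=\tfrac12\vp(A^*B+BA^*),\qquad \norm{A}_\vp=\ip{A}{A}_\vp^{1/2}.$$
The GNS vector is $\Omega$, and we omit the symbol of the representation.

\head{Fluctuation Operators}
A $*$-invariant subspace $\calF$ with $\calA_{loc}\subset\calF\subset\calA$ is called {\em admissible} if
$$\sum_{x}\norm{[\tau_x(Q),R]}<\infty\qquad(Q,R\in\calF).$$
The local observables and the exponentially localized observables of \cite{M2} are examples. For $K=-K\subset\bfT^\nu$, let $\calF(K)$ be the real vector space of finite sums
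$$\xi(x)=\sum_{k\in K}e^{ikx}\xi_k,\qquad \xi_k\in\calF,\quad \xi_{-k}=\xi_k^* .$$
For a translationally invariant state $\vp$, the fluctuation of $\xi$ is the selfadjoint operator
\begin{equation}
\xi\fl=\frac1{\sqrt{\abs{\Lambda_N}}}\sum_{x\in\Lambda_N}\bigl(\tau_x(\xi(x))-\vp(\xi(x))\bigr).
\label{fluct}
\end{equation}
A constant $\xi$ gives the usual fluctuation operator, and $\xi(x)=\cos(kx)Q$ gives a Fourier mode of the observable $Q$.

\begin{df}\label{def}
The CLT holds on a real vector space $\calV$ of such $\xi$ if the limit
\begin{equation}
\bt(\xi,\eta)=\lim_{N\to\infty}\vp(\xi\fl\eta\fl)
\label{cov}
\end{equation}
exists for all $\xi,\eta\in\calV$ and, with $\bs=2\,{\rm Im}\,\bt$,
\begin{equation}
\lim_{N\to\infty}\vp\bigl(e^{i\xi^1\fl}\cdots e^{i\xi^m\fl}\bigr)
=e^{-\frac12\bt(\sum_j\xi^j,\sum_j\xi^j)}\,e^{-\frac i2\sum_{j<l}\bs(\xi^j,\xi^l)}
\label{clt}
\end{equation}
for all $\xi^1,\dots,\xi^m\in\calV$.
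\end{df}

\head{Central Limit Theorem}
Our main result is the following.

\begin{theorem}\label{main}
Let $\vp$ be a translationally invariant factor state of $\calA$.
\newline
(i) The translations have absolutely continuous spectrum on the orthogonal complement of $\Omega$. Thus for $Q,R\in\calA$ there is $S_{Q,R}\in L^1(\bfT^\nu)$ with
\begin{equation}
\vp(Q^*\tau_x(R))-\vp(Q^*)\vp(R)=\int e^{-ikx}S_{Q,R}(k)\,dk .
\label{struct}
\end{equation}
(ii) Let $\calF$ be an admissible space of countable dimension, for example $\calA_{loc}$. There is a set $K=-K$ of full measure such that the CLT holds on $\calF(K)$, with
\begin{equation}
\bt(\xi,\eta)=\sum_{k\in K}S_{\xi_k,\eta_k}(k).
\label{tform}
\end{equation}
\end{theorem}
In (\ref{tform}) we choose versions of the functions $S_{Q,R}$ on a basis of $\calF$ and extend them sesquilinearly. So the covariance is the structure factor, and modes at $k$ and $k'\ne\pm k$ are independent. The integral of $S_{Q,Q}$ is the variance of $Q$, so the limit is trivial at almost all $k$ only if this variance is zero.

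The theorem covers all translationally invariant extremal KMS states and all translationally invariant pure states. Periodic factor states are covered after enlarging the unit cell.

\head{Time Evolution of the Algebra of Fluctuation}
Let $\calB$ be the space of translationally invariant interactions $\Psi$, with $\Psi(X)=\Psi(X)^*\in\calA_X$, such that
$$\norm{\Psi}=\sum_{X\ni0}\abs{X}\norm{\Psi(X)}<\infty .$$
It contains the two-body interactions decaying like $\abs{x}^{-p}$ for every $p>\nu$. Put $H_\Lambda(\Psi)=\sum_{X\subset\Lambda}\Psi(X)$, and let $\alpha^\Lambda_t$ be the evolution generated by this Hamiltonian. By Lemma \ref{LR} below, the limit $\alpha_t$ exists and
$$\calF_\Psi={\rm span}\{\alpha_t(A): A\in\calA_{loc},\ t\in{\bf R}\}$$
is admissible. We let $\alpha_t$ act on $\calF_\Psi(K)$ through the coefficients $\xi_k$.

Suppose that the CLT holds on $\calF_\Psi(K)$. The {\em algebra of fluctuation} is spanned by symbols $W(\xi)$, $\xi\in\calF_\Psi(K)$, with
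$$W(\xi)^*=W(-\xi),\qquad W(\xi)W(\eta)=e^{-\frac i2\bs(\xi,\eta)}W(\xi+\eta).$$
By (\ref{clt}), the formula $\tilde\vp(W(\xi))=e^{-\bt(\xi,\xi)/2}$ defines a state on it. Let $\tilde\calM$ be the von Neumann algebra generated in the GNS representation of $\tilde\vp$. As usual, a $\beta$-KMS state with $\beta=\infty$ means a ground state.

\begin{theorem}\label{kms}
Let $\Psi\in\calB$, and let $\vp$ be a factor state invariant under $\tau_x$ and $\alpha_t$. There is a set $K=-K$ of full measure with the following properties.
\newline
(i) The CLT holds on $\calF_\Psi(K)$.
\newline
(ii) The maps $W(\xi)\mapsto W(\alpha_t\xi)$ extend to a weakly continuous group $\tilde\alpha_t$ of automorphisms of $\tilde\calM$.
\newline
(iii) If $\vp$ is $\beta$-KMS for $\alpha_t$, $0<\beta\le\infty$, then $\tilde\vp$ is $\beta$-KMS for $\tilde\alpha_t$.
\end{theorem}

\head{Ground States at Wave Vector Zero}
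The set $K$ need not contain zero. For ground states we can treat $k=0$ by varying the couplings instead of the wave vector.

To allow for symmetries, fix a compact group $G$ of $d\times d$ unitaries, possibly trivial, acting in the same way on all sites. Let $B_1,B_2,\dots$ be selfadjoint observables, with $B_j\in\calA_{X_j}$, $X_j$ finite and $\norm{B_j}\le1$, which span the $G$-invariant part of $\calA_{loc}$. Let $\Psi_j$ be the interaction whose terms are $\Psi_j(X_j+x)=\tau_x(B_j)$.

Let $\Psi\in\calB$ have $G$-invariant terms. Put $H_N=H_{\Lambda_N}(\Psi)$, let $E_N$ be its lowest eigenvalue, and let $\vp_N$ be any state supported in the corresponding eigenspace. For a finitely supported real sequence $a=(a_j)$ define
$$a\fl=\frac1{\sqrt{\abs{\Lambda_N}}}\sum_ja_j\bigl(H_{\Lambda_N}(\Psi_j)-\vp_N(H_{\Lambda_N}(\Psi_j))\bigr).$$
Definition \ref{def} applies to these operators, with $\vp_N$ in place of $\vp$. Up to a factor $2$, the static susceptibility is
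$$\chi_N(a)=\vp_N\bigl(a\fl(H_N-E_N)^{-1}a\fl\bigr)\in[0,\infty].$$
We say that $\Psi$ has property (U) if all translationally invariant states of minimal energy density agree on $G$-invariant observables. This excludes the coexistence of phases which differ on such observables. It allows spontaneous breaking of $G$.

\begin{theorem}\label{ground}
Let $\Psi\in\calB$ have $G$-invariant terms.
\newline
(i) If $\Psi$ has property (U), the CLT holds on the space of all $a$ with $\limsup_N\chi_N(a)<\infty$.
\newline
(ii) Do not assume (U). Let $\lambda_j$ be independent random variables with bounded densities, such that $\abs{\lambda_j}\le\varepsilon_j$ and $\sum_j\varepsilon_j\abs{X_j}^2<\infty$. For the ground states of $\Psi+\sum_j\lambda_j\Psi_j$ the CLT holds on the space of all $a$, the limits (\ref{cov}) and (\ref{clt}) being limits in probability.
\newline
(iii) Fix $j$, and let $I$ be a bounded measurable set of numbers $\lambda$ for which $\Psi+\lambda\Psi_j$ has property (U). For the ground states of $\Psi+\lambda\Psi_j$ the CLT holds for the fluctuation of $B_j$, with convergence in Lebesgue measure on $I$.
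\end{theorem}
In (ii) and (iii) the ground states may be chosen in any measurable way. The numbers $\varepsilon_j$ can be arbitrarily small, and the perturbed interaction is still translationally invariant and $G$-invariant. In particular (ii) applies to families in which a symmetry forces gapless excitations.

\bigskip
Section 2 contains three preliminary lemmas. The theorems are proved in Section 3. In Section 4 we give a condition under which no wave vector is exceptional, and we discuss the limits of our results.

\section{Localization}

The first lemma is a summed form of the Lieb--Robinson bound.

\begin{lmm}\label{LR}
Let $\Psi\in\calB$. For finite $X$ there are numbers $\gamma_t(X,y)=\gamma_t(X+x,y+x)\ge0$, increasing in $\abs t$, such that $\sum_y\gamma_t(X,y)\le\abs Xe^{2\abs t\norm\Psi}$ and
\begin{equation}
\norm{[\alpha^\Lambda_t(A),B]}\le2\norm A\norm B\sum_{y\in Y}\gamma_t(X,y)
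\label{lr}
\end{equation}
for $A\in\calA_X$, $B\in\calA_Y$ and all finite $\Lambda$. As $\Lambda\to\bfZ^\nu$, $\alpha^\Lambda_t(A)$ converges in norm, uniformly for bounded $t$. The limit $\alpha_t$ satisfies (\ref{lr}), and $\calA_{loc}$ lies in the domain of its generator $\delta$.
\end{lmm}
\pf
Take $t\ge0$; negative times are treated in the same way. Let $D(X,t)$ be the supremum of the left side of (\ref{lr}) over the unit ball of $\calA_X$. The basic inequality of \cite{NS} and \cite{HK} reads
$$D(X,t)\le D(X,0)+2\sum_{Z\cap X\ne\emptyset}\norm{\Psi(Z)}\int_0^tD(Z,s)\,ds .$$
Its iteration gives (\ref{lr}) with
$$\gamma_t(X,y)=\sum_{n\ge0}\frac{(2\abs t)^n}{n!}\sum\norm{\Psi(Z_1)}\cdots\norm{\Psi(Z_n)} .$$
The inner sum runs over chains with $Z_0=X$, $Z_i\cap Z_{i-1}\neq\emptyset$ and $y\in Z_n$. The bound on $\sum_y\gamma_t(X,y)$ follows from $\sum_{Z\cap W\ne\emptyset}\abs Z\norm{\Psi(Z)}\le\abs W\norm\Psi$. For $\Lambda\subset\Lambda'$, Duhamel's formula gives
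$$\Vert\alpha_t^{\Lambda'}(A)-\alpha_t^\Lambda(A)\Vert\le2\abs t\norm A\sum_{Z\not\subset\Lambda}\norm{\Psi(Z)}\sum_{y\in Z}\gamma_t(X,y),$$
which is the tail of a convergent series. Finally $i[H_\Lambda(\Psi),A]$ converges in norm to an element $\delta(A)$, and therefore $\alpha_t(A)-A=\int_0^t\alpha_s(\delta(A))\,ds$.
\epf

The next lemma reduces the CLT to the case of one operator. Arguments of this type go back to \cite{GV}. Let $\vp_N$ be states, and let $\calX$ be a real vector space of sequences $X=(X_N)$ of selfadjoint elements. We call a bounded sequence $(K_N)$ {\em macroscopic with value $c$} if
$$\norm{K_N-c}_{\vp_N}\to0,\qquad\sup_{\abs u\le1}\norm{[K_N,e^{iuX_N}]}\to0\quad(X\in\calX).$$
Macroscopic sequences form a vector space, which is closed for the seminorm $\limsup_N\norm{K_N}$. We call $X\in\calX$ {\em normal} if $\vp_N(X_N^2)$ has a finite limit $v$ and $\vp_N(e^{iX_N})\to e^{-v/2}$.

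\begin{lmm}\label{weyl}
(i) Let $X\in\calX$, and let $(Y_N)$ be any sequence such that $[Y_N,X_N]$ is macroscopic with value $c$. Then, uniformly for $\abs u\le1$,
$$\vp_N([Y_N,e^{iuX_N}])=iuc\,\vp_N(e^{iuX_N})+o(1).$$
(ii) Suppose that $[X_N,Y_N]$ is macroscopic, with value $i\bs(X,Y)$, for all $X,Y\in\calX$. Then for $X^1,\dots,X^m\in\calX$,
\begin{equation}
\vp_N(e^{iX^1_N}\cdots e^{iX^m_N})=e^{-\frac i2\sum_{j<l}\bs(X^j,X^l)}\vp_N(e^{i\sum_jX^j_N})+o(1).
\label{weylrel}
\end{equation}
Moreover the set of normal elements is closed for $\limsup_N\norm{X_N}_{\vp_N}$. The CLT holds on any subspace whose elements are all normal.
\end{lmm}
\pf
We omit the index $N$. Part (i) follows from the norm estimate
$$[Y,e^{iuX}]=i\int_0^ue^{iwX}[Y,X]e^{i(u-w)X}dw=iu[Y,X]e^{iuX}+o(1)$$
and the Schwarz inequality.

For (ii) put $K=[X,Y]$ and $V(u)=e^{-iu(X+Y)}e^{iuX}e^{iuY}$. Then
$$V'(u)=ie^{-iu(X+Y)}(e^{iuX}Ye^{-iuX}-Y)e^{iuX}e^{iuY}=-uKV(u)+o(1).$$
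Since $K$ is skew-adjoint, $e^{iX}e^{iY}=e^{i(X+Y)}e^{-K/2}+o(1)$ in norm. The last factor asymptotically commutes with the other exponentials. We move it to the right end of the product, where it may be replaced by $e^{-i\bs(X,Y)/2}$. Induction on $m$ gives (\ref{weylrel}).

Let $Y$ be normal, and put $\epsilon=\limsup\norm{X-Y}_{\vp_N}$ and $b=\lim\norm Y_{\vp_N}$. We have $\abs{\bs(Y,X-Y)}\le2b\epsilon$ and $\Vert(e^{i(X-Y)}-1)\Omega\Vert\le\norm{X-Y}_{\vp_N}$. Applying (\ref{weylrel}) to $e^{iY}e^{i(X-Y)}$, we get
$$\limsup\abs{\vp_N(e^{iX})-\vp_N(e^{iY})}\le(1+b)\epsilon .$$
Also $\norm X_{\vp_N}$ is asymptotically within $\epsilon$ of $b$. Hence a limit of normal elements is normal.

On a subspace of normal elements, the real part of $\vp_N(XY)$ converges by polarization, and the imaginary part converges to $\bs(X,Y)/2$. Now (\ref{weylrel}) gives (\ref{clt}).
\epf

The third lemma provides the substitute for a conditional expectation. Let $\vp$ be a factor state, and let $\calM$ and $\calM_r$ be the von Neumann algebras generated by $\calA$ and $\calA_{\Lambda_r^c}$ in its GNS representation. We extend $\vp$ to $\calM$ by the vector $\Omega$.

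\begin{lmm}\label{sakai}
Let $A$ be local and selfadjoint, with $\vp(A)=0$. For every $r$ with $A\in\calA_{\Lambda_r}$ there is a selfadjoint $h_r\in\calM_r$ such that $\norm{h_r}\le\norm A$ and
\begin{equation}
\ip{A-h_r}{B}_\vp=0\qquad(B\in\calM_r).
\label{orth}
\end{equation}
Moreover $\vp(h_r)=0$ and $\lim_{r\to\infty}\norm{h_r}_\vp=0$.
\end{lmm}
\pf
The existence of $h_r$ follows from Sakai's theorem (\cite{Sakai}, Section 1.24), whose short proof we recall. Assume $\norm A\le1$. As $h$ runs through the selfadjoint unit ball of $\calM_r$, the functionals $\ip h\cdot_\vp$ form a convex, weakly compact set of hermitian normal functionals on $\calM_r$. Suppose that $\ip A\cdot_\vp$ is not in this set. By the Hahn--Banach theorem there is a selfadjoint $B\in\calM_r$ with $\ip AB_\vp>\ip hB_\vp$ for all such $h$. For $h={\rm sign}\,B$ this says $\vp(AB)>\vp(\abs B)$. But $A$ commutes with $B$, so $AB\le\abs B$. This contradiction proves (\ref{orth}).

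The choices $B=1$ and $B=h_r$ give $\vp(h_r)=0$ and $\vp(h_r^2)=\vp(Ah_r)$. A weak limit point of the bounded sequence $h_r$ belongs to $\calM$ and commutes with all local observables. It is therefore a scalar, and this scalar is zero because $\vp(h_r)=0$. Thus $h_r\to0$ weakly, and $\vp(h_r^2)=\vp(Ah_r)\to0$.
\epf

The uniform bound on $h_r$ is the essential point. It turns triviality of the center into convergence in the Hilbert space norm.

\section{Proof of Theorems \ref{main}, \ref{kms} and \ref{ground}}

Let $\vp$ be a translationally invariant factor state. The idea is to write a local observable as $A=(A-h_r)+h_r$. Because of (\ref{orth}), the first part yields the differential equation of the Gaussian characteristic function. The second part is small in $\norm\cdot_\vp$. By Parseval's identity its fluctuation is then small at most wave vectors.

Choose selfadjoint $A_1,A_2,\dots$ with $\vp(A_j)=0$ which, together with $1$, form a basis of $\calA_{loc}$. Define $h_r(A_j)$ by Lemma \ref{sakai}, put $h_r(1)=0$, and extend linearly. For each local $A$ with $\vp(A)=0$, the operator $h_r(A)$ is then defined for large $r$. It satisfies (\ref{orth}), and $h_r(A^*)=h_r(A)^*$.

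The translations extend to $\calM$. For $Q\in\calM$ we set
$$Q\fl(k)=\frac1{\sqrt{\abs{\Lambda_N}}}\sum_{x\in\Lambda_N}e^{ikx}\tau_x(Q-\vp(Q)),\qquad
\tri Q_k=\limsup_{N\to\infty}\norm{Q\fl(k)}_\vp,$$
$$M_N(Q,k)=\frac1{\abs{\Lambda_N}}\sum_{x\in\Lambda_N}e^{ikx}\tau_x(Q).$$
The quantity $\tri\cdot_k$ is subadditive, and $\tri{Q^*}_{-k}=\tri Q_k$.

We use the Fej\'er--Lebesgue theorem in the form due to Marcinkiewicz and Zygmund (\cite{Z}, Chapter XVII, Section 3; see also \cite{W}). For $f\in L^1(\bfT^\nu)$ and almost every $k$,
\begin{equation}
\lim_{N\to\infty}\int\frac1{\abs{\Lambda_N}}\Bigl|\sum_{x\in\Lambda_N}e^{i(k-p)x}\Bigr|^2f(p)\,dp=f(k).
\label{fejer}
\end{equation}

\begin{lmm}\label{spec}
Theorem \ref{main} (i) holds. For every $Q\in\calM$ and $p\in\bfT^\nu$,
\begin{equation}
\int\tri Q_k^2\,dk=\norm{Q-\vp(Q)}_\vp^2,
\label{pars}
\end{equation}
\begin{equation}
\lim_{N\to\infty}\norm{M_N(Q,p)-\delta_{p,0}\,\vp(Q)}_\vp=0 .
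\label{lln}
\end{equation}
\end{lmm}
\pf
For selfadjoint $A,h\in\calM$ we have $\ip h{\tau_x(A)}_\vp={\rm Re}\,(h\Omega,\tau_x(A)\Omega)$. By the spectral theorem these numbers are the Fourier coefficients of a complex measure $m_{h,A}$, of total variation at most $\norm h_\vp\norm A_\vp$. The measure $m_{A,A}$ is the average of the spectral measure of $A\Omega$ and its reflection.

Take $A=A_j$ and $h=h_r(A)$. By (\ref{orth}), the measure $m_{A,A}-m_{h,A}$ has only finitely many non-zero Fourier coefficients, so it is absolutely continuous. As $r\to\infty$ it converges to $m_{A,A}$ in total variation. Hence $m_{A,A}$ is absolutely continuous, and so is the spectral measure of $A\Omega$. The vectors $A_j\Omega$ are total in $\Omega^\perp$. This proves Theorem \ref{main} (i), and (\ref{struct}) then holds for all $Q,R\in\calM$.

The number $\vp(Q\fl(k)^*R\fl(k))$ is the integral in (\ref{fejer}) with $f=S_{Q,R}$. Therefore
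$$\tri Q_k^2=\tfrac12\bigl(S_{Q,Q}(k)+S_{Q^*,Q^*}(-k)\bigr)$$
almost everywhere, which gives (\ref{pars}). Since the multiples of $\Omega$ are the only joint eigenvectors of the translations, (\ref{lln}) follows from the mean ergodic theorem.
\epf

\begin{lmm}\label{comm}
Let $\calF$ be admissible, and let $\calX$ consist of the sequences $(\xi\fl)$ with $\xi\in\calF(\bfT^\nu)$. For $Q,R\in\calF$, the sequence $[Q\fl(k),R\fl(k')]$ is macroscopic. Its value is zero unless $k+k'=0$.
\end{lmm}
\pf
The series $C=\sum_ze^{ikz}[\tau_z(Q),R]$ converges absolutely, and the commutator equals $M_N(C,k+k')+o(1)$ in norm. As $C$ is a norm limit of local elements, it suffices to consider $M_N(C,p)$ with $C$ local. For such $C$, admissibility gives $\norm{[M_N(C,p),\xi\fl]}=O(\abs{\Lambda_N}^{-1/2})$. The inequality $\norm{[M,e^{iuX}]}\le\abs u\norm{[M,X]}$ and (\ref{lln}) complete the proof.
\epf

Choose $r_n\to\infty$ so that $\norm{h_{r_n}(A_j)}_\vp\le2^{-n}$ for all $j\le n$. By (\ref{pars}), the sum over $n\geq j$ of $\tri{h_{r_n}(A_j)}_k^2$ is integrable in $k$. Hence
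$$K_0=\bigl\{k:\ \lim_{n\to\infty}\tri{h_{r_n}(A_j)}_k=0\ \mbox{ for all }j\bigr\}$$
has full measure. Also $K_0=-K_0$.

\begin{lmm}\label{stein}
For every $\xi\in\calA_{loc}(K_0)$ the sequence $\xi\fl$ is normal.
\end{lmm}
\pf
We may assume that $\vp(\xi_k)=0$ and $\xi_k\in\calA_{\Lambda_\ell}$ for all $k$. Fix a large $r$ among the $r_n$. Write $\Lambda=\Lambda_N$, and put
$$\xi^x=\tau_x(\xi(x)),\qquad\eta^x=\tau_x\bigl(\xi(x)-h_r(\xi(x))\bigr),$$
$$X=\xi\fl=\abs\Lambda^{-1/2}\sum_{x\in\Lambda}\xi^x,\qquad X'=\abs\Lambda^{-1/2}\sum_{x\in\Lambda}\eta^x .$$
These operators are selfadjoint, and
\begin{equation}
\limsup_{N\to\infty}\norm{X-X'}_\vp\le\epsilon_r:=\sum_k\tri{h_r(\xi_k)}_k .
\label{eps}
\end{equation}
By the definition of $K_0$, $\epsilon_{r_n}\to0$. Below, the symbols $O$ and $o$ refer to $N\to\infty$ with $r$ fixed. They are uniform in $x$ and in $\abs u\le1$.

For $x\in\Lambda$ let
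$$Z_x=\abs\Lambda^{-1/2}\sum_{y\in\Lambda,\ \abs{y-x}\le r+\ell}\xi^y,\qquad U=e^{iuX},\qquad U_x=e^{iu(X-Z_x)}.$$
The operator $X-Z_x$ is localized outside $\Lambda_r+x$. So (\ref{orth}) gives
\begin{equation}
\ip{\eta^x}{U_x}_\vp=0,\qquad\ip{\eta^x}{X-Z_x}_\vp=0 .
\label{cancel}
\end{equation}
The $\xi^y$ are local, so $\norm{Z_x}=O(\abs\Lambda^{-1/2})$ and $\norm{[Z_x,X]}=O(\abs\Lambda^{-1})$. Using $\Vert e^{i(A+B)}-e^{iA}e^{iB}\Vert\le\norm{[A,B]}$ for selfadjoint $A$ and $B$, we obtain in norm
$$U-U_x=iuZ_xU+O(\abs\Lambda^{-1})=iuUZ_x+O(\abs\Lambda^{-1}).$$
We use the first form when $\eta^x$ stands on the left, and the second when it stands on the right. In this way we never have to commute $U$ with the non-local operator $\eta^x$. With $V=\abs\Lambda^{-1/2}\sum_{x\in\Lambda}\eta^xZ_x$, the two relations (\ref{cancel}) give
\begin{equation}
\begin{split}
\ip{X'}U_\vp&=\frac{iu}2\bigl(\vp(VU)+\vp(UV^*)\bigr)+O(\abs\Lambda^{-1/2}),\\
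\ip{X'}X_\vp&={\rm Re}\,\vp(V).
\end{split}
\label{key}
\end{equation}

Up to boundary terms of norm $o(1)$, $V$ is a fixed finite linear combination of the averages
$$M_N\bigl((\xi_k-h_r(\xi_k))\,\tau_z(\xi_{k'}),\,k+k'\bigr),\qquad\abs z\le r+\ell .$$
By (\ref{lln}) there is a number $c_r$ with $\norm{V-c_r}_\vp\to0$. Put $v_r={\rm Re}\,c_r$. Since $X$ commutes with $U$, we have $\vp(XU)=\ip XU_\vp$. Now (\ref{eps}), (\ref{key}) and the Schwarz inequality yield
\begin{equation}
\begin{split}
\abs{\vp(XU)-iuv_r\vp(U)}&\le\epsilon_r+o(1),\\
\abs{\norm X_\vp^2-v_r}&\le(\epsilon_r+o(1))\norm X_\vp+o(1).
\end{split}
\label{two}
\end{equation}

The second inequality, for one $r$ with $\epsilon_r<\infty$, shows that $\norm X_\vp$ is bounded in $N$. Letting $r=r_n\to\infty$, we then see that $\norm X_\vp^2$ converges as $N\to\infty$, with limit $v=\lim_nv_{r_n}$. The first inequality shows that $f_N(u)=\vp(e^{iuX})$ satisfies
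$$\lim_{N\to\infty}\sup_{\abs u\le1}\abs{f_N'(u)+uvf_N(u)}=0 .$$
As $f_N(0)=1$, we conclude that $f_N(1)\to e^{-v/2}$.
\epf

\noindent{\it Proof of Theorem \ref{main} (ii):}
Fix a selfadjoint basis of $\calF$. For each basis element $Q$ choose selfadjoint local $Q^n$ with $\norm{Q-Q^n}\le2^{-n}$. By (\ref{pars}), $\tri{Q-Q^n}_k\to0$ almost everywhere. Let $K$ be the set of $k\in K_0$ such that, at both $k$ and $-k$, this convergence holds for all basis elements and (\ref{fejer}) holds for $S_{Q,R}$ for all pairs of basis elements. Then $K$ has full measure.

Every $\xi\in\calF(K)$ is a limit of elements of $\calA_{loc}(K_0)$ for the seminorm $\limsup_N\norm{\xi\fl}_\vp$. Lemmas \ref{weyl}, \ref{comm} and \ref{stein} therefore give the CLT on $\calF(K)$.

To prove (\ref{tform}), expand $\vp(\xi\fl\eta\fl)$ into terms $\vp(Q\fl(k)^*R\fl(k'))$. For $k=k'$ the limit is $S_{Q,R}(k)$, by (\ref{fejer}). Let $k\ne k'$. The commutator part of the term tends to zero by Lemma \ref{comm}. There remains $\ip{Q\fl(k)}{R\fl(k')}_\vp$. Since $\tri Q_k$ and $\tri R_{k'}$ are finite, we may assume by approximation that $Q$ and $R$ are local and centered. We may then replace $Q$ by $Q-h_{r_n}(Q)$, with an error which vanishes as $n\to\infty$. By (\ref{orth}), $\ip{Q-h_{r_n}(Q)}{\tau_z(R)}_\vp$ is non-zero for only finitely many $z$. Each of these numbers is multiplied by an average of $e^{i(k'-k)x}$ over a large box, and this average tends to zero.
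\epf

\noindent{\it Proof of Theorem \ref{kms}:}
Apply Theorem \ref{main} to the span of $1$ and the $\alpha_t(A_j)$ with $t$ rational. Remove from $K$ the points where $\tri{\delta(A_j)}_k=\infty$ for some $j$. By (\ref{pars}) they form a null set, and this set is symmetric. The state $\vp$ is invariant under $\alpha_t$, which commutes with the translations. Hence
\begin{equation}
\tri{\alpha_t(A_j)-\alpha_s(A_j)}_k\le\abs{t-s}\,\tri{\delta(A_j)}_k .
\label{lip}
\end{equation}
So every element of $\calF_\Psi(K)$ is a limit of normal elements. Lemmas \ref{weyl} and \ref{comm}, applied to $\calF_\Psi$, give (i).

The form $\bt$ is invariant under $\alpha_t$. For $\xi,\eta\in\calF_\Psi(K)$ put $F(t)=\bt(\xi,\alpha_t\eta)$, which is continuous by (\ref{lip}). With $b=e^{-(\bt(\xi,\xi)+\bt(\eta,\eta))/2}$, the Weyl relations give
\begin{equation}
\tilde\vp(W(\xi)W(\alpha_t\eta))=b\,e^{-F(t)},\qquad
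\tilde\vp(W(\alpha_t\eta)W(\xi))=b\,e^{-\overline{F(t)}}.
\label{weylcorr}
\end{equation}
Thus $W(\xi)\mapsto W(\alpha_t\xi)$ preserves $\tilde\vp$ and is implemented by a unitary group with continuous matrix elements. This proves (ii).

Let $\vp$ be $\beta$-KMS with $\beta<\infty$. The function $F_N(t)=\vp(\xi\fl\alpha_t(\eta\fl))$ has a bounded analytic extension to the strip $0<{\rm Im}\,z<\beta$, with $F_N(t+i\beta)=\overline{F_N(t)}$. Its boundary values are bounded by $\norm{\xi\fl}_\vp\norm{\eta\fl}_\vp$, hence uniformly in $N$, and they converge pointwise. By the Poisson formula, $F_N$ converges locally uniformly in the strip. The limit is the Poisson integral of the continuous boundary values $F(t)$ and $\overline{F(t)}$. It is therefore bounded, analytic, and continuous up to the boundary.

By (\ref{weylcorr}), this is the KMS condition for Weyl operators. It extends to $\tilde\calM$ by Kaplansky's density theorem and the three lines theorem. For $\beta=\infty$ the same argument in the upper half plane shows that the generator of the unitary group is non-negative.
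\epf

\head{Ground States}
We turn to Theorem \ref{ground}. We extend $\vp_N$ to $\calA$ by the trace outside $\Lambda_N$, and we write $M_N(C)=M_N(C,0)$. The space $\calX$ now consists of the sequences $(a\fl)$.

\begin{lmm}\label{glln}
Assume (U). For every $G$-invariant local $C$ the sequence $M_N(C)$ is macroscopic. The sequences $[a\fl,a'\fl]$ are macroscopic as well.
\end{lmm}
\pf
The energy density of a translationally invariant state $\psi$ is $\psi(e_\Psi)$, where $e_\Psi=\sum_{X\ni0}\Psi(X)/\abs X$. We have $\Vert H_N/\abs{\Lambda_N}-M_N(e_\Psi)\Vert\to0$ and $\vp_N(H_N)\le\psi(H_N)$. So every limit point of the states $\vp_N\circ M_N$ is translationally invariant and has minimal energy density. The minimizers form a closed face of the set of invariant states, so one of them, $\vp$, is ergodic. By (U), $\vp_N(M_N(C))\to\vp(C)$ for all $G$-invariant $C$.

Let $C$ be selfadjoint with $\vp(C)=0$, and put $C_\ell=M_\ell(C)$. Then $\norm{M_N(C)-M_N(C_\ell)}\to0$ and $M_N(C_\ell)^2\le M_N(C_\ell^2)$. Hence
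$$\limsup_{N\to\infty}\vp_N(M_N(C)^2)\le\vp(C_\ell^2).$$
The right side tends to zero as $\ell\to\infty$, by ergodicity. Also $\norm{[M_N(C),a\fl]}=O(\abs{\Lambda_N}^{-1/2})$. This proves the first claim. The commutator $[a\fl,a'\fl]$ is an average of this form, up to $o(1)$ in norm.
\epf

\begin{lmm}\label{annih}
Assume (U) and fix $a$. For every $T\ge1$ there is a number $v_T\ge0$ such that
\begin{equation}
\abs{\vp_N(a\fl^2)-v_T}+\abs{\vp_N(e^{ia\fl})-e^{-v_T/2}}\le\frac{C\,(1+\chi_N(a))}{\sqrt T}+o(1).
\label{gest}
\end{equation}
Here $o(1)$ tends to zero as $N\to\infty$ with $T$ fixed. The constant $C$ depends only on $a$, the sets $X_j$, and an upper bound for $\norm\Psi$.
\end{lmm}
\pf
Put $X=a\fl$ and $L=H_N-E_N$. In the GNS representation of $\vp_N$ we have $L\Omega=0$. Let $\mu$ be the spectral measure of $L$ for the vector $X\Omega$. Then $\int\omega^{-1}d\mu=\chi_N(a)$, which we may assume to be finite. Moreover
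$$\int\omega\,d\mu=\tfrac12\vp_N([X,[H_N,X]])\le C .$$
Indeed, $[\Psi(Z),\tau_x(B_j)]$ vanishes unless $Z$ meets $X_j+x$, and it commutes with all but $C\abs Z$ translates of each $B_l$ occurring in $X$. So the double commutator has norm at most $C\norm\Psi$. Consequently
\begin{equation}
2\norm{X\Omega}^2\le\int(\omega+\omega^{-1})\,d\mu\le C(1+\chi_N(a)).
\label{sum}
\end{equation}

Let $\zeta$ be a standard Gaussian variable, and put
$$\hat g(\omega)={\rm Prob}\,(-T\le\omega+\zeta/T\le0).$$
Then $\hat g(\omega)=\int e^{i\omega t}g(t)\,dt$ with $\abs{g(t)}\le Te^{-t^2/2T^2}$. For $\omega\ge0$ we have $\hat g(\omega)\le\hat g(-\omega)$, because $\hat g$ is symmetric and unimodal about $-T/2$. Further,
$$\hat g(\omega)\le e^{-T^2\omega^2/2},\qquad
1-\hat g(-\omega)\le e^{-T^2\omega^2/2}+e^{-T^4/8}+1_{\{\omega\ge T/2\}} .$$
It follows that
\begin{equation}
\hat g(\omega)^2+(1-\hat g(-\omega))^2\le\frac CT(\omega+\omega^{-1})\qquad(\omega>0).
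\label{filter}
\end{equation}
Define $Y=\int g(t)\alpha^{\Lambda_N}_t(X)\,dt$. Then $Y\Omega=\hat g(L)X\Omega$ and $Y^*\Omega=\hat g(-L)X\Omega$. By (\ref{sum}) and (\ref{filter}),
$$\Delta:=\norm{Y\Omega}+\norm{(X-Y^*)\Omega}\le C\bigl((1+\chi_N(a))/T\bigr)^{1/2}.$$
For any $U\in\calA$ we have the identity
\begin{equation}
\vp_N(XU)-\vp_N([Y,U])=((X-Y^*)\Omega,U\Omega)+(U^*\Omega,Y\Omega).
\label{ibp}
\end{equation}

We claim that $[Y,X]$ is macroscopic. It is a finite linear combination of sums
$$\frac1{\abs{\Lambda_N}}\sum_{x,y}\int g(t)\,[\alpha_t^{\Lambda_N}(\tau_x(B_j)),\tau_y(B_l)]\,dt .$$
By Lemma \ref{LR} and the Gaussian decay of $g$, we can restrict to $\abs{x-y}\le r$ and $\abs t\le r$. The error is small in norm for large $r$, uniformly in $N$. Next, for $y$ with $\Lambda_\ell+y\subset\Lambda_N$, we replace $\alpha^{\Lambda_N}_t$ by $\alpha_t^{\Lambda_\ell+y}$. By Lemma \ref{LR} the error is small for large $\ell$. The remaining $y$ contribute $o(1)$. The result is the average $M_N$ of the $G$-invariant local observable
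$$\sum_{\abs z\le r}\int_{-r}^rg(t)\,[\alpha_t^{\Lambda_\ell}(\tau_z(B_j)),B_l]\,dt .$$
The claim now follows from Lemma \ref{glln}.

Let $v_T$ be the value of $[Y,X]$. It is non-negative, since $\vp_N([Y,X])=\int(\hat g(-\omega)-\hat g(\omega))\,d\mu$. The choice $U=X$ in (\ref{ibp}) gives
$$\abs{\vp_N(X^2)-v_T}\le\Delta\norm{X\Omega}+o(1).$$
The choice $U=e^{iuX}$, together with Lemma \ref{weyl} (i), shows that $f(u)=\vp_N(e^{iuX})$ satisfies $\abs{f'(u)+uv_Tf(u)}\le\Delta+o(1)$ on $[0,1]$. Hence $\abs{f(1)-e^{-v_T/2}}\le\Delta+o(1)$. With (\ref{sum}), this proves (\ref{gest}).
\epf

\noindent{\it Proof of Theorem \ref{ground}:}
Assume (U) and $\liminf_N\chi_N(a)<\infty$. Apply (\ref{gest}) for two values of $T$, along a subsequence on which $\chi_N(a)$ is bounded. This shows that $v_T$ has a finite limit $v$ as $T\to\infty$. If $\limsup_N\chi_N(a)<\infty$, then (\ref{gest}) shows that $a\fl$ is normal. Since $\chi_N^{1/2}$ is subadditive, such $a$ form a vector space. Lemmas \ref{weyl} and \ref{glln} give (i).

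For (ii), note first that $\norm{\Psi_j}\le\abs{X_j}^2$, so the perturbed interactions form a bounded subset of $\calB$. Property (U) holds almost surely, by the classical convexity argument \cite{GM}. Indeed, the minimal energy density is the minimum over $\psi$ of $\psi(e_\Psi)+\sum_j\lambda_j\psi(B_j)$. It is concave in each $\lambda_j$. By Fubini's theorem it has, almost surely, a partial derivative in every $\lambda_j$. This derivative equals $\psi(B_j)$ for every minimizer $\psi$.

Next we bound the mean susceptibility. Fix all couplings except $\lambda_j$. Let $S=H_{\Lambda_N}(\Psi_j)$, and let $E(\lambda_j)$ and $P(\lambda_j)$ be the lowest eigenvalue of $H_N$ and its spectral projection. By Rellich's theorem (\cite{Kato}, Chapter II) both are analytic outside a locally finite set. Differentiating $(H_N-E)P=0$ twice, we find
$$PSP=E'P,\qquad PS(1-P)(H_N-E)^{-1}(1-P)SP=-\tfrac12E''P .$$
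Let $e_j$ be the $j$-th unit sequence. Outside the exceptional set we thus have $\chi_N(e_j)=-E''/(2\abs{\Lambda_N})$ for every ground state. The function $E$ is concave, and $\abs{E'}\le\norm S\le\abs{\Lambda_N}$. Therefore
\begin{equation}
\int\chi_N(e_j)\,d\lambda_j\le1 .
\label{mean}
\end{equation}
The densities are bounded, so the expectation of $\chi_N(a)$ is bounded in $N$ for every $a$.

By Fatou's lemma, $\liminf_N\chi_N(a)<\infty$ almost surely. Hence $v_T\to v$ almost surely. In (\ref{gest}), the term $o(1)$ tends to zero almost surely, and the other term on the right has expectation $O(T^{-1/2})$ uniformly in $N$. We let $N\to\infty$ and then $T\to\infty$. This gives
$$\vp_N(a\fl^2)\to v,\qquad\vp_N(e^{ia\fl})\to e^{-v/2}$$
in probability. The relation (\ref{weylrel}) and the convergence of $\vp_N([a\fl,a'\fl])$ hold almost surely, by Lemma \ref{glln}. Polarization completes the proof of (ii).

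The proof of (iii) is the same, with (\ref{mean}) applied to the single coupling $\lambda$ and with normalized Lebesgue measure on $I$.
\epf

\section{Remarks}

The proof of Lemma \ref{stein} also gives a condition under which no wave vector is exceptional. It is a quantum counterpart of a criterion of Dedecker \cite{De}. It weakens the exponential decay proposed for higher dimensions in \cite{M2} to summability.

\begin{pro}
Let $\vp$ be translationally invariant. Suppose that for every local $A$, (\ref{mix}) holds with $\sum_rr^{\nu-1}c_A(r)<\infty$. Then the CLT holds on $\calA_{loc}(\bfT^\nu)$, in particular at $k=0$.
\end{pro}
\pf
The state is a factor state. We repeat the proof of Lemma \ref{stein} with $r\ge\ell$ and with $h_r$ replaced by $0$, so that $X'=X$. The expressions in (\ref{cancel}) no longer vanish, and we estimate them.

Let $U_x^\rho$ be the unitary $U_x$ defined with $\rho$ in place of $r$. It equals $1$ for large $\rho$. The difference $U^\rho_x-U_x^{\rho+1}$ is localized outside $\Lambda_\rho+x$ and has norm at most $C\rho^{\nu-1}\abs\Lambda^{-1/2}$. Summing over $\rho\ge r$, we obtain
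$$\abs\Lambda^{-1/2}\sum_{x\in\Lambda}\abs{\vp(\xi^xU_x)}\le C\sum_{\rho\ge r}\rho^{\nu-1}\sum_kc_{\xi_k}(\rho).$$
The same bound holds with $X-Z_x$ in place of $U_x$. The right side tends to zero as $r\to\infty$. So (\ref{key}) holds up to errors which vanish in this limit, and the rest of the proof is unchanged.
\epf

In Theorem \ref{main}, ergodicity cannot replace the factor property, even if all two point correlations of the observable vanish. Consider the diagonal state given by the invariant measure of the Rudin--Shapiro sequence \cite{Qu}. It is ergodic, and the spins $\sigma_x=\pm1$ at different sites are uncorrelated. Their Fourier sums over an interval of length $n$ are bounded by $C\sqrt n$. The fluctuation of $\cos(kx)\sigma_x$ is therefore bounded in norm and has a non-zero limiting variance. It is not Gaussian for any $k$.

The exceptional sets cannot be removed either. The Gibbs state of the two-dimensional Ising model at its critical point is unique, hence a factor state, but the variance of the magnetization fluctuation diverges at $k=0$. Similarly, the order parameter of the transverse field Ising chain is not Gaussian at the critical coupling \cite{LF}.

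Several questions remain open. Without a rate of mixing, Theorem \ref{main} gives no information on a prescribed wave vector and no speed of convergence. Theorem \ref{ground} concerns finite volume ground states, and we do not know whether its convergence in probability can be improved to almost sure convergence. We have also not treated wave vectors which tend to zero as the volume grows. That regime is the one needed to identify the scaling limit of Goldstone modes.

\begin{thebibliography}{99}
\bibitem{Bo} E. Bolthausen, On the central limit theorem for stationary mixing random fields, Ann. Probab. 10 (1982) 1047--1050.
\bibitem{BR} O. Bratteli and D. W. Robinson, {\it Operator Algebras and Quantum Statistical Mechanics 1, 2}, 2nd ed., Springer, 1987, 1997.
\bibitem{CC} G. Cohen and J.-P. Conze, The CLT for rotated ergodic sums and related processes, Discrete Contin. Dyn. Syst. 33 (2013) 3981--4002.
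\bibitem{CJ} F. Comets and M. Jan\v zura, A central limit theorem for conditionally centred random fields with an application to Markov fields, J. Appl. Probab. 35 (1998) 608--621.
\bibitem{CBGAS} M. Cramer, F. G. S. L. Brand\~ao, M. Gu\c t\u a, \'A. M. Alhambra and M. Scandi, A Berry--Esseen bound for quantum lattice systems, arXiv:2605.03829.
\bibitem{De} J. Dedecker, A central limit theorem for stationary random fields, Probab. Theory Related Fields 110 (1998) 397--426.
\bibitem{GM} G. Gallavotti and S. Miracle-Sol\'e, Statistical mechanics of lattice systems, Commun. Math. Phys. 5 (1967) 317--323.
\bibitem{GVV1} D. Goderis, A. Verbeure and P. Vets, Non-commutative central limits, Probab. Theory Related Fields 82 (1989) 527--544.
\bibitem{GVV2} D. Goderis, A. Verbeure and P. Vets, Dynamics of fluctuations for quantum lattice systems, Commun. Math. Phys. 128 (1990) 533--549.
\bibitem{GV} D. Goderis and P. Vets, Central limit theorem for mixing quantum systems and the CCR-algebra of fluctuations, Commun. Math. Phys. 122 (1989) 249--265.
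\bibitem{GK} X. Guyon and H. R. K\"unsch, Asymptotic comparison of estimators in the Ising model, Lecture Notes in Statistics 74, Springer, 1992, 177--198.
\bibitem{HK} M. B. Hastings and T. Koma, Spectral gap and exponential decay of correlations, Commun. Math. Phys. 265 (2006) 781--804.
\bibitem{Kato} T. Kato, {\it Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.
\bibitem{KK} Y. Kimura and T. Kuwahara, Clustering theorem in 1D long-range interacting systems at arbitrary temperatures, Commun. Math. Phys. 406 (2025); arXiv:2403.11431.
\bibitem{LF} A. Lamacraft and P. Fendley, Order parameter statistics in the critical quantum Ising chain, Phys. Rev. Lett. 100 (2008) 165706.
\bibitem{M1} T. Matsui, Bosonic central limit theorem for the one-dimensional XY model, Rev. Math. Phys. 14 (2002) 675--700.
\bibitem{M2} T. Matsui, On the algebra of fluctuation in quantum spin chains, Ann. Henri Poincar\'e 4 (2003) 63--83.
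\bibitem{MMV} T. Michoel, B. Momont and A. Verbeure, CCR-algebra structure of normal $k$-mode fluctuations, Rep. Math. Phys. 41 (1998) 361--395.
\bibitem{NS} B. Nachtergaele and R. Sims, Lieb--Robinson bounds and the exponential clustering theorem, Commun. Math. Phys. 265 (2006) 119--130.
\bibitem{PW} M. Peligrad and W. B. Wu, Central limit theorem for Fourier transforms of stationary processes, Ann. Probab. 38 (2010) 2009--2022.
\bibitem{Qu} M. Queff\'elec, {\it Substitution Dynamical Systems -- Spectral Analysis}, 2nd ed., Springer, 2010.
\bibitem{Sakai} S. Sakai, {\it $C^*$-Algebras and $W^*$-Algebras}, Springer, 1971.
\bibitem{SA} M. Scandi and \'A. M. Alhambra, Statistical mechanics of one-dimensional long range quantum systems: complex time evolution and transfer operators, arXiv:2612.13803.
\bibitem{W} F. Weisz, Summability of multi-dimensional trigonometric Fourier series, Surv. Approx. Theory 7 (2012) 1--179.
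\bibitem{Z} A. Zygmund, {\it Trigonometric Series}, Vol. II, 2nd ed., Cambridge University Press, 1959.
\end{thebibliography}
\end{document}
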